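\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}

\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\w}{\widehat}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of the rates of convergence\\ of the plug-in classifier for S.D.E. paths}
\author{Claude}
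\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Denis, Dion-Blanc, Ella-Mintsa and Tran proved consistency and three rates of convergence for a spline-based plug-in classifier of discretely observed diffusion paths. We give one short proof of these four results, for the same classifier and the same tuning parameters. The plug-in scores are, up to a small correction, log-likelihoods. By Pinsker's inequality, each drift therefore has to be estimated well only along the paths of its own class. The proof uses no transition density, no lower bound on a Gram matrix and no change of measure between classes. It also improves each of the three rates.
\end{abstract}

\noindent{\bf Keywords}: Multiclass classification; Diffusion process; Plug-in classifier; Pinsker's inequality; Least squares

\medskip
\noindent MSC: 62H30; 62M05; 62G05

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
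\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Trajectories recorded in biology, physics or finance are often described by stochastic differential equations, and a basic task is to decide which of several mechanisms produced a given record. In the model studied here, a label $Y\in\{1,\dots,K\}$ selects the drift of a diffusion $X=(X_t)_{t\in[0,1]}$. One observes $N$ labelled paths on a fine grid and wants to predict the label of a new path. A plug-in classifier does so by inserting estimates of the coefficients into the formula for the Bayes rule. The question is how fast its risk approaches the Bayes risk.

\paragraph*{Related works.}
The problem goes back to Cadre~\cite{cadre}. Plug-in rules were studied for the white noise model in~\cite{GGM} and for parametric drifts in~\cite{DDM20}. Our starting point is the paper of Denis, Dion-Blanc, Ella-Mintsa and Tran~\cite{DDET}, whose statements we cite with the numbering of the arXiv version. Their classifier is built on the constrained spline estimators of~\cite{DDM21}. They show that it is consistent, and bound its excess risk by a constant times
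\begin{itemize}[itemsep=0pt]
\item $e^{\sqrt{c\log N}}N^{-1/5}$, for bounded Lipschitz drifts and an unknown diffusion coefficient;
\item $e^{\sqrt{c\log N}}N^{-\beta/(2\beta+1)}$, for bounded $\beta$-H\"older drifts and a unit diffusion coefficient;
\item $\log^{3\beta+1}(N)N^{-3\beta/(4(2\beta+1))}$, for re-entrant $\beta$-H\"older drifts and a unit diffusion coefficient.
\end{itemize}
Two steps account for much of their proof. First, the excess risk is bounded by the error of each drift estimator along the paths of \emph{all} classes. Since that estimator is trained on one class, its error has to be transferred to the others, by a change of measure or by bounds on transition densities. Second, the sharp rate for the drift is obtained in the manner of~\cite{CGC}. This requires a lower bound on the transition density, then one on the spectrum of a Gram matrix, and then matrix concentration.

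Later work on plug-in rules meets the same obstacles. Ella-Mintsa~\cite{EM25} treats, for two classes, unknown diffusion coefficients and some unbounded drifts, using an exact formula for the transition density. He removes the factor $e^{\sqrt{c\log N}}$ for integrable or compactly supported drifts, and gives a lower bound of order $N^{-\beta/(2\beta+1)}$. The transfer between classes also appears for neural network estimators in~\cite{ZFL}, where the rate loses an arbitrarily small power of $N$, and for particle systems in~\cite{DDL}. A different classifier, based on empirical risk minimization, is analysed in~\cite{DE}. Faster rates under margin or separation conditions are the subject of~\cite{EM26,MR}.

\paragraph*{Main contributions.}
We show that both steps can be omitted.
\begin{enumerate}[label=(\roman*)]
\item The exponential of a plug-in score is a probability density on path space, up to a factor governed by the error on the diffusion coefficient. Pinsker's inequality then bounds the excess risk by the error of each drift estimator under \emph{its own class} (Theorem~\ref{thm:comp}). Nothing is left to transfer.
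\item A telescoping sum of log-determinants controls the noise in the least squares problem, however degenerate the design. One argument covers the drifts and the diffusion coefficient (Theorem~\ref{thm:est}).
\end{enumerate}
Consistency and the three rates follow by substituting the tuning parameters (Theorem~\ref{thm:main}). The factor $e^{\sqrt{c\log N}}$ becomes a power of $\log N$, the first rate no longer needs bounded drifts, and the third exponent improves to $\beta/(2\beta+1)$.

The tools are classical, and the contribution is their use in this problem. The $L^1$ bound for rules built from estimated class densities is in~\cite[Chapter~2]{DGL}, and Proposition~\ref{prop:pert} is a perturbed form of it. Comparing a diffusion with its Euler scheme through Girsanov's theorem and Pinsker's inequality is common in the sampling literature~\cite{dalalyan}. The log-determinant recursion is due to Lai and Wei~\cite{LW}. The passage from empirical to integrated norms through a finite net follows~\cite[Chapter~11]{GKKW} and is also used in~\cite{DDM21,DDET}. Apart from textbook stochastic calculus and Pinsker's inequality, we quote only Girsanov's formula~\eqref{eq:girsanov} and the properties of $B$-splines listed in Section~\ref{subsec:est}. No result of~\cite{DDET} or~\cite{DDM21} is used.

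\paragraph*{Outline of the paper.}
Section~\ref{sec:setting} sets up the model. Section~\ref{sec:proc} recalls the classifier and states the two inequalities. Section~\ref{sec:rates} gives the rates, which are discussed in Section~\ref{sec:concl}. The proofs are in Section~\ref{sec:proofs}. The Appendix, which is not needed for the rates, recovers the general comparison inequality of~\cite{DDET}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statistical setting}\label{sec:setting}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cY=\{1,\dots,K\}$ and $\P(Y=i)=\mfp_i^*>0$ for $i\in\cY$. Given a Brownian motion $W$ independent of $Y$, the feature solves
\[
dX_t=b_Y^*(X_t)\,dt+\sigma^*(X_t)\,dW_t,\qquad X_0=0,\qquad t\in[0,1].
\]
A classifier is a measurable map $g$ from paths to $\cY$, with risk $\cR(g)=\P(g(X)\ne Y)$. We write $\P_i$ and $\E_i$ for the law and the expectation given $Y=i$.

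\subsection{Assumptions}

The following condition is in force throughout.

\begin{assumption}\label{ass:reg}
The functions $b_1^*,\dots,b_K^*$ and $\sigma^*$ are $L_0$-Lipschitz, and $0<\sigma_0^*\le\sigma^*\le\sigma_1^*$ for some constants $\sigma_0^*,\sigma_1^*$.
\end{assumption}

In particular $\sigma^{*2}$ is Lipschitz. The $\mathcal C^2$ condition on $\sigma^*$ and the Novikov condition of~\cite{DDET} will not be needed. For $\beta\ge1$, we call $f:\R\to\R$ \emph{$\beta$-H\"older} if it has a derivative of order $r=\lceil\beta\rceil-1$ and $|f^{(r)}(x)-f^{(r)}(y)|\le R|x-y|^{\beta-r}$ for some $R$ and all $x,y$. Thus $1$-H\"older means Lipschitz.

\subsection{Bayes classifier}

Let $\P_0$ be the law of the solution of $dX_t=\sigma^*(X_t)dW_t$, $X_0=0$. The coefficients are Lipschitz, and $\int_0^1(b_i^*/\sigma^*)^2(X_s)ds$ is finite on every continuous path. Girsanov's theorem \cite[Section~7.6]{LS} therefore shows that $\P_i$ is equivalent to $\P_0$, with density
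\begin{equation}\label{eq:girsanov}
q_i^*=e^{F_i^*},\qquad F_i^*=\int_0^1\frac{b_i^*}{\sigma^{*2}}(X_s)\,dX_s-\frac12\int_0^1\frac{b_i^{*2}}{\sigma^{*2}}(X_s)\,ds .
\end{equation}
Since $1-\cR(g)=\E_0[\mfp_g^*q_g^*]$, the risk is minimized by $g^*\in\argmax_i\mfp_i^*q_i^*$, as in~\cite{DDM20}, and
\begin{equation}\label{eq:excess}
\cR(g)-\cR(g^*)=\E_0\big[\mfp^*_{g^*}q^*_{g^*}-\mfp^*_gq^*_g\big].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification procedure}\label{sec:proc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The data are $N$ independent copies $(X^j,Y_j)$ of $(X,Y)$, observed at the times $k\Delta$, $0\le k\le n$, where $\Delta=1/n$. Errors are measured in the seminorms
\[
\|h\|_{n,i}^2=\E_i\Big[\frac1n\sum_{k=0}^{n-1}h^2(X_{k\Delta})\Big],\qquad \|h\|_n^2=\sum_{i\in\cY}\mfp_i^*\|h\|_{n,i}^2 .
\]
In these seminorms and in $\cR$, the data are held fixed. Constants $C$ may depend on the model, on the degree of the splines and on the constants implied by $\propto$ and $O(\cdot)$. They never depend on $N$, $n$ or the data.

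\subsection{Classifier and excess risk}

Given a probability vector $\w\mfp$ and measurable functions $\w b_i$ and $\w\sigma^2>0$, the plug-in classifier is
\begin{equation}\label{eq:ghat}
\w g\in\argmax_{i\in\cY}\ \w\mfp_i\,e^{\w F_i},\qquad
\w F_i=\sum_{k=0}^{n-1}\Big(\frac{\w b_i}{\w\sigma^2}(X_{k\Delta})(X_{(k+1)\Delta}-X_{k\Delta})-\frac\Delta2\,\frac{\w b_i^2}{\w\sigma^2}(X_{k\Delta})\Big).
\end{equation}
This is the rule of~\cite{DDET}, since the softmax normalization used there does not change the maximizer. We analyse it through an elementary bound.

\begin{prop}\label{prop:pert}
For $i\in\cY$, let $q_i$ be a probability density with respect to $\P_0$, and let $D_i$ be a real measurable function of the path. If $g\in\argmax_i\w\mfp_iq_ie^{D_i}$, then
\[
\cR(g)-\cR(g^*)\le\sum_i|\w\mfp_i-\mfp_i^*|+\sum_i\mfp_i^*\,\E_0|q_i-q_i^*|+\E\Big[\max_{i,j}|D_i-D_j|\Big],
\]
where the last expectation is under the mixture law of $X$.
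\end{prop}

When $\w\sigma=\sigma^*=1$, the function $e^{\w F_i}$ is exactly the density of the Euler scheme with drift $\w b_i$, and one can take $D_i=0$. Its Kullback--Leibler divergence from $q_i^*$ is an expectation under $\P_i$ alone. In general, this idea gives the following.

\begin{theo}\label{thm:comp}
Suppose that $|\w b_i|\le\Theta\,\w\sigma^2$ on $\R$ for all $i$, where $\Theta\ge1$. Then
\[
\cR(\w g)-\cR(g^*)\le\sum_i|\w\mfp_i-\mfp_i^*|+\frac1{\sigma_0^*}\sum_i\mfp_i^*\|\w b_i-b_i^*\|_{n,i}+C\Theta^2\big(\|\w\sigma^2-\sigma^{*2}\|_n+\sqrt\Delta\big).
\]
\end{theo}

The point is that the drift error appears in $\|\cdot\|_{n,i}$, whereas \cite[Theorem~3.2]{DDET} has $\|\cdot\|_n$.

\subsection{Estimators of drift and diffusion coefficients}\label{subsec:est}

\subsubsection{Spaces of approximation}

Fix an integer $M\ge1$. For $A>0$ and an integer $K^*\ge1$, take the knots $u_\ell=-A+2\ell A/K^*$ for $0\le\ell\le K^*$, with $u_\ell=-A$ for $\ell<0$ and $u_\ell=A$ for $\ell>K^*$. Let $B_{-M},\dots,B_{K^*-1}$ be the $B$-splines of degree $M$ on these knots. Each $B_\ell$ is nonnegative and vanishes outside $[u_\ell,u_{\ell+M+1}]$, and $\sum_\ell B_\ell=\one_{[-A,A]}$. Moreover, there are linear functionals $\lambda_\ell$ on $\mathcal C([-A,A])$ such that
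\begin{equation}\label{eq:quasi}
|\lambda_\ell(f)|\le C_M\sup_{[u_\ell,u_{\ell+M+1}]}|f|,\qquad \sum_\ell\lambda_\ell(P)B_\ell=P\ \text{ on }[-A,A]
\end{equation}
for all continuous $f$ and all polynomials $P$ of degree at most $M$, with $C_M$ depending only on $M$ (see \cite[Chapter~4]{schumaker} or \cite[Chapter~14]{GKKW}). Put
\[
d=K^*+M,\qquad \Lambda=A\sqrt{\log N},\qquad \cS=\Big\{\sum_\ell a_\ell B_\ell:\ \sum_\ell a_\ell^2\le d\Lambda^2\Big\}.
\]

\subsubsection{Minimum contrast estimators}

From $m$ paths and responses $Z_k^j$, define
\begin{equation}\label{eq:ls}
\tilde f\in\argmin_{h\in\cS}\sum_{j}\sum_{k=0}^{n-1}\big(Z_k^j-h(X^j_{k\Delta})\big)^2,\qquad \w f=\Pi\tilde f,
\end{equation}
where the minimizer is chosen measurably and $\Pi$ sends a real number to the nearest point of an interval $J$. Let $N_i$ be the number of labels equal to $i$, and $\w\mfp_i=N_i/N$. The estimators $\w b_i$ and $\w\sigma^2$ of~\cite{DDET} are the following two instances of $\w f$.

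\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
\hline
 & $\w b_i$ & $\w\sigma^2$\\
\hline
target $f$ and seminorm $\|\cdot\|$ & $b_i^*$, \ $\|\cdot\|_{n,i}$ & $\sigma^{*2}$, \ $\|\cdot\|_n$\\
paths used & class $i$, \ $m=N_i$ & all, \ $m=N$\\
response $Z_k^j$ & $(X^j_{(k+1)\Delta}-X^j_{k\Delta})/\Delta$ & $(X^j_{(k+1)\Delta}-X^j_{k\Delta})^2/\Delta$\\
interval $J$ & $[-\Lambda,\Lambda]$ & $[1/\log N,\Lambda]$\\
\hline
\end{tabular}
\end{center}

\noindent In each case $A$ and $K^*$ are deterministic functions of $m$.

\begin{theo}\label{thm:est}
In either case, suppose that $f$ is $\beta$-H\"older with $1\le\beta\le M+1$. For $N$ large enough and $m,A,K^*\in[1,N]$,
\[
\E\|\w f-f\|^2\le C\Big(\Big(\frac A{K^*}\Big)^{2\beta}+\frac{A^2K^*\log^2N}{m}+\Delta+\big\|f\one_{\{|x|>A\}}\big\|^2\Big).
\]
For $\w b_i$, the expectation is conditional on the labels $Y_1,\dots,Y_N$.
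\end{theo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classifier's rates of convergence}\label{sec:rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\w g$ be the rule~\eqref{eq:ghat} with the above estimators, and set $\w g=1$ if some $N_i\le1$. When $\sigma^*=1$ is known, take $\w\sigma^2=1$. Whenever a smoothness $\beta$ is mentioned, the degree satisfies $M+1\ge\beta$. This is implicit in~\cite{DDET}, where spline approximation of order $\beta$ is used.

\begin{assumption}[bounded drifts]\label{ass:bdd}
The functions $b_1^*,\dots,b_K^*$ are bounded.
\end{assumption}

\begin{assumption}[re-entrant drifts]\label{ass:reent}
There are $c_0>4$ and $K_0\in\R$ such that $xb_i^*(x)\le K_0-c_0x^2$ for all $x$ and $i$.
\end{assumption}

\begin{theo}\label{thm:main}
Suppose that Assumption~\ref{ass:reg} holds, that $\Delta=O(1/N)$ and that $N$ is large enough. Write $\mathcal E_N=\E[\cR(\w g)-\cR(g^*)]$.
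\begin{enumerate}[label=(\roman*)]
\item Let $\sigma^*$ be unknown, $A=\log m$ and $K^*\propto(m\log m)^{1/5}$. Then
\[
\mathcal E_N\le C\log^6(N)\,N^{-1/5}.
\]
In particular, $\w g$ is consistent.
\item Let $\sigma^*=1$ be known, the drifts be $\beta$-H\"older, and $K^*\propto m^{1/(2\beta+1)}\log^{-5/2}m$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item Assumption~\ref{ass:bdd} holds and $A^2=\frac{6\beta}{2\beta+1}\log m$, or
\item Assumption~\ref{ass:reent} holds and $A^2=\frac{3\beta}{2\beta+1}\log m$.
\end{enumerate}
Then
\[
\mathcal E_N\le C\log^{3\beta}(N)\,N^{-\beta/(2\beta+1)}.
\]
\item Let $\sigma^*$ be unknown, the drifts and $\sigma^{*2}$ be $\beta$-H\"older, $A=\log m$ and $K^*\propto m^{1/(2\beta+1)}$. Then
\[
\mathcal E_N\le C\log^{\beta+6}(N)\,N^{-\beta/(2\beta+1)}.
\]
\end{enumerate}
\end{theo}

Every power of $\log N$ is $o(e^{\sqrt{c\log N}})$. Hence part~(i) contains Theorems~3.5 and~3.8 of~\cite{DDET}, part~(ii)(a) contains their Theorem~4.4, and part~(ii)(b) contains their Theorem~4.6. Part~(iii) is a by-product, obtained by choosing the number of knots differently.

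%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and discussion}\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It may seem surprising that $\w b_i$ can be inaccurate in regions which only other classes visit. The reason is conservation of mass. The fitted law of class $i$ is a probability measure. If it is close to $\P_i$ where $\P_i$ has its mass, it has little mass left elsewhere, and so it can attract few paths of the other classes. A Lipschitz bound on the softmax function does not see this constraint.

Part~(iii) of Theorem~\ref{thm:main} shows that the exponent $\beta/(2\beta+1)$ requires neither a known diffusion coefficient nor bounded or re-entrant drifts. With $\beta=1$, it gives $N^{-1/3}$ up to logarithms under Assumption~\ref{ass:reg} alone. In part~(ii), Assumptions~\ref{ass:bdd} and~\ref{ass:reent} serve only to check that the prescribed interval $[-A,A]$ is wide enough. We have not optimized the powers of $\log N$, and we do not address a data-driven choice of $K^*$.

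%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Set $\xi(s)=k\Delta$ for $s\in[k\Delta,(k+1)\Delta)$, and $X^\sharp=\sup_{t\le1}|X_t|$.

\subsection{Technical results}

\begin{lemme}\label{lem:X}
For each $i\in\cY$, the variable $X^\sharp$ has moments of all orders under $\P_i$, and
\begin{equation}\label{eq:incr}
\E_i|X_s-X_{\xi(s)}|^2\le C\Delta .
\end{equation}
There is $c>0$ such that, for $f\in\{b_i^*,\sigma^{*2}\}$ and all $A>0$,
\begin{equation}\label{eq:tail}
\big\|f\one_{\{|x|>A\}}\big\|_{n,i}^2\le Ce^{-cA^2}.
\end{equation}
If $\sigma^*=1$, one can take $c=1/3$ under Assumption~\ref{ass:bdd} and $c=2/3$ under Assumption~\ref{ass:reent}.
\end{lemme}

\begin{proof}
Gronwall's lemma gives $X^\sharp\le e^{L_0}\big(|b_i^*(0)|+\sup_{t\le1}|\int_0^t\sigma^*(X_s)dW_s|\big)$. The bracket of the stochastic integral is at most $\sigma_1^{*2}$, so the last supremum exceeds $x$ with probability at most $2\exp(-x^2/(2\sigma_1^{*2}))$. Hence $X^\sharp$ has a Gaussian tail. This gives the moments, and \eqref{eq:incr} follows from It\^o's isometry. It also gives
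\[
\sup_{t\le1}\E_i\,e^{\kappa X_t^2}<\infty
\]
for some $\kappa>0$. Such a bound implies~\eqref{eq:tail} for every $c\in(0,\kappa)$, because $f$ grows at most linearly and so $f^2(x)\one_{\{|x|>A\}}\le Ce^{-cA^2}e^{\kappa x^2}$.

Now let $\sigma^*=1$. Under Assumption~\ref{ass:bdd} we have $|X_t|\le C+|W_t|$, so every $\kappa<1/2$ is admissible. Under Assumption~\ref{ass:reent}, the generator of $X$ maps $e^{x^2}$ to
\[
\big(2xb_i^*(x)+1+2x^2\big)e^{x^2}\le(2K_0+1-6x^2)e^{x^2}\le C .
\]
It\^o's formula, localization and Fatou's lemma give $\E_ie^{X_t^2}\le1+C$, so $\kappa=1$ is admissible.
\end{proof}

The next lemma is the recursion of Lai and Wei~\cite{LW}, taken in expectation.

\begin{lemme}\label{lem:LW}
Let $(\cG_t)_{0\le t\le T}$ be a discrete filtration. Let $\varphi_t\in\R^d$ be $\cG_{t-1}$-measurable, with $\sum_{t=1}^T|\varphi_t|^2\le m$. Let $e_t$ be $\cG_t$-measurable, with $\E[e_t|\cG_{t-1}]=0$ and $\E[e_t^2|\cG_{t-1}]\le v$. Put
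\[
S_t=\sum_{s\le t}\varphi_se_s,\qquad V_t=I_d+\sum_{s\le t}\varphi_s\varphi_s^\top,\qquad Q_t=S_t^\top V_t^{-1}S_t .
\]
Then $\E Q_T\le v\,d\log(1+m)$.
\end{lemme}

\begin{proof}
The matrix $V_t$ is $\cG_{t-1}$-measurable and $V_t^{-1}\preceq V_{t-1}^{-1}$. Expanding $S_t=S_{t-1}+\varphi_te_t$ thus gives
\[
\E[Q_t|\cG_{t-1}]\le Q_{t-1}+v\,\varphi_t^\top V_t^{-1}\varphi_t .
\]
Since $V_{t-1}=V_t-\varphi_t\varphi_t^\top$,
\[
\varphi_t^\top V_t^{-1}\varphi_t=1-\frac{\det V_{t-1}}{\det V_t}\le\log\det V_t-\log\det V_{t-1}.
\]
Sum over $t$, and note that the eigenvalues of $V_T$ are at most $1+m$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:proc}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:pert}}]
Put $y_k=\mfp_k^*q_k^*$, $z_k=\w\mfp_kq_k$, $D=\max_{k,l}|D_k-D_l|$ and $\omega=e^{-D}$. On a path where $g^*=i$ and $g=j\ne i$, the definition of $g$ gives $\omega z_i\le z_j$. Hence
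\[
y_i-y_j\le(1-\omega)y_i+\omega(y_i-z_i)+(z_j-y_j)\le D\sum_ky_k+\sum_k|y_k-z_k| .
\]
Integrate with respect to $\P_0$ and use~\eqref{eq:excess}. The function $\sum_ky_k$ is the density of the mixture. Since $\E_0q_k=1$, we also have $\E_0|y_k-z_k|\le\mfp_k^*\E_0|q_k^*-q_k|+|\mfp_k^*-\w\mfp_k|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:comp}}]
Let $\theta_i(s)=(\w b_i/\w\sigma^2)(X_{\xi(s)})$ and $v_s=\sigma^{*2}(X_s)-\w\sigma^2(X_{\xi(s)})$. Then $\w F_i=G_i+D_i$, where
\[
G_i=\int_0^1\theta_i(s)\,dX_s-\frac12\int_0^1\theta_i^2(s)\sigma^{*2}(X_s)\,ds,\qquad D_i=\frac12\int_0^1\theta_i^2(s)\,v_s\,ds .
\]
Under $\P_0$, the variable $q_i=e^{G_i}$ is the stochastic exponential of a martingale with bounded bracket, so $\E_0q_i=1$. Thus Proposition~\ref{prop:pert} applies to $\w g$, and
\begin{equation}\label{eq:D}
\E\max_{i,j}|D_i-D_j|\le\Theta^2\Big(\E\int_0^1v_s^2\,ds\Big)^{1/2}.
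\end{equation}
Under $\P_i$, substituting $dX_s=b_i^*(X_s)ds+\sigma^*(X_s)dW_s$ gives $F_i^*-G_i=\int_0^1\eta_s\,dW_s+\frac12\int_0^1\eta_s^2\,ds$, where
\[
\eta_s=\frac{b_i^*}{\sigma^*}(X_s)-\theta_i(s)\sigma^*(X_s)=\frac{b_i^*(X_s)-\w b_i(X_{\xi(s)})-\theta_i(s)v_s}{\sigma^*(X_s)} .
\]
As $|\eta_s|\le C(\Theta+X^\sharp)$, the stochastic integral is centred. Pinsker's inequality now yields
\[
\big(\E_0|q_i-q_i^*|\big)^2\le2\,\E_i\log\frac{q_i^*}{q_i}=\E_i\int_0^1\eta_s^2\,ds .
\]
By the triangle inequality and~\eqref{eq:incr},
\begin{equation}\label{eq:TV}
\E_0|q_i-q_i^*|\le\frac1{\sigma_0^*}\Big(\|\w b_i-b_i^*\|_{n,i}+C\sqrt\Delta+\Theta\Big(\E_i\int_0^1v_s^2\,ds\Big)^{1/2}\Big).
\end{equation}
Finally, Jensen's inequality and~\eqref{eq:incr} give
\[
\sum_i\mfp_i^*\Big(\E_i\int_0^1v_s^2\,ds\Big)^{1/2}\le\Big(\E\int_0^1v_s^2\,ds\Big)^{1/2}\le\|\w\sigma^2-\sigma^{*2}\|_n+C\sqrt\Delta .
\]
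Insert \eqref{eq:D} and~\eqref{eq:TV} into Proposition~\ref{prop:pert}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:est}}]
For $\w b_i$ we condition on the labels. In both cases the $m$ paths used, which we number $1,\dots,m$, are then i.i.d.\ with the law that defines $\|\cdot\|$. For arrays indexed by $(j,k)$, let $\langle y,z\rangle_m=\frac1{mn}\sum_{j,k}y_k^jz_k^j$ and $|y|_m^2=\langle y,y\rangle_m$. A function $h$ is identified with the array $h(X^j_{k\Delta})$, so that $\E|h|_m^2=\|h\|^2$ for deterministic $h$.

\medskip\noindent\emph{Approximation.}
Let $h_0=\sum_\ell\lambda_\ell(f)B_\ell$. Since $|f|\le CA$ on $[-A,A]$, \eqref{eq:quasi} shows that $h_0\in\cS$ for large $N$. For $|x|\le A$, let $P$ be the Taylor polynomial of $f$ at $x$ of degree $\lceil\beta\rceil-1\le M$. Then $h_0(x)-f(x)=\sum_\ell\lambda_\ell(f-P)B_\ell(x)$, and $|f-P|\le C(A/K^*)^\beta$ on $[u_\ell,u_{\ell+M+1}]$ whenever $B_\ell(x)\ne0$. This proves the first of the two bounds
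\begin{equation}\label{eq:approx}
|h_0-f|\le C(A/K^*)^\beta+|f|\one_{\{|x|>A\}},\qquad|\Pi f-f|\le|f|\one_{\{|x|>A\}} .
\end{equation}
The second holds for large $N$, because then $|b_i^*|\le\Lambda$ on $[-A,A]$, and $1/\log N\le\sigma^{*2}\le\Lambda$ on $\R$.

\medskip\noindent\emph{Regression model.}
Consider one path, with the filtration $(\cF_t)$ generated by its label and its Brownian motion. We claim that
\begin{equation}\label{eq:reg}
Z_k=f(X_{k\Delta})+\varepsilon_k+r_k,\qquad\E[\varepsilon_k|\cF_{k\Delta}]=0,\quad\E[\varepsilon_k^2|\cF_{k\Delta}]\le Cn,\quad\E r_k^2\le C\Delta,
\end{equation}
where $\varepsilon_k$ is $\cF_{(k+1)\Delta}$-measurable. With integrals over $[k\Delta,(k+1)\Delta]$, put
\[
\alpha=\int b_Y^*(X_s)\,ds,\qquad\mu=\int\sigma^*(X_s)\,dW_s,\qquad\gamma=n\int\big(f(X_s)-f(X_{k\Delta})\big)ds .
\]
Lemma~\ref{lem:X} gives $\E\alpha^4\le C\Delta^4$ and $\E\gamma^2\le C\Delta$. The Burkholder--Davis--Gundy inequality gives $\E[\mu^4|\cF_{k\Delta}]\le C\Delta^2$. By the Cauchy--Schwarz inequality, \eqref{eq:reg} therefore holds with
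\begin{align*}
\varepsilon_k&=n\mu, & r_k&=\gamma & &\text{if }f=b_i^*,\\
\varepsilon_k&=n\Big(\mu^2-\int\sigma^{*2}(X_s)\,ds\Big), & r_k&=\gamma+n\alpha(\alpha+2\mu) & &\text{if }f=\sigma^{*2}.
\end{align*}

\medskip\noindent\emph{Empirical error.}
List the pairs $(j,k)$ in lexicographic order as $t=1,\dots,T=mn$, and reveal the paths one after another, each in time order. By independence and~\eqref{eq:reg}, Lemma~\ref{lem:LW} applies to
\[
\varphi_t=\sqrt\Delta\,\big(B_\ell(X^j_{k\Delta})\big)_\ell,\qquad e_t=\sqrt\Delta\,\varepsilon_k^j,\qquad v=C,
\]
since $|\varphi_t|^2\le\Delta$. Write $\delta=\tilde f-h_0=\sum_\ell w_\ell B_\ell$ and $\rho=f-h_0+r$. Then $|w|^2\le4d\Lambda^2$, and
\[
m\langle\delta,\varepsilon\rangle_m=w^\top S_T,\qquad w^\top V_Tw=|w|^2+m|\delta|_m^2 .
\]
Expanding the inequality $|Z-\tilde f|_m^2\le|Z-h_0|_m^2$ and using $2w^\top S_T\le\frac14w^\top V_Tw+4Q_T$, we get
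\[
|\delta|_m^2\le2\langle\delta,\varepsilon\rangle_m+2\langle\delta,\rho\rangle_m\le\frac14|\delta|_m^2+\frac{d\Lambda^2+4Q_T}m+\frac14|\delta|_m^2+4|\rho|_m^2 .
\]
As $\E Q_T\le Cd\log(1+m)\le Cd\Lambda^2$, it follows that
\begin{equation}\label{eq:emp}
\E|\tilde f-f|_m^2\le C\Big(\|h_0-f\|^2+\Delta+\frac{d\Lambda^2}m\Big).
\end{equation}

\medskip\noindent\emph{Integrated error.}
Round the coefficients of $\tilde f$ towards zero to multiples of $1/N$. The resulting spline $f^\circ$ satisfies $\|f^\circ-\tilde f\|_\infty\le1/N$. It belongs to a deterministic set $\cH$ with at most $(1+2N\Lambda\sqrt d)^d$ elements, so that $\log|\cH|\le Cd\log N$. For fixed $h\in\cH$, the variables
\[
\zeta_j=\frac1{4\Lambda^2n}\sum_{k=0}^{n-1}(\Pi h-\Pi f)^2(X^j_{k\Delta}),\qquad 1\le j\le m,
\]
are i.i.d.\ with values in $[0,1]$. Hence $\E e^{-\zeta_j}\le1-\frac12\E\zeta_j\le e^{-\E\zeta_j/2}$, and
\[
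\Gamma_h=\sum_{j=1}^m\Big(\frac12\E\zeta_j-\zeta_j\Big)=\frac m{8\Lambda^2}\Big(\|\Pi h-\Pi f\|^2-2|\Pi h-\Pi f|_m^2\Big)
\]
satisfies $\E e^{\Gamma_h}\le1$. By Jensen's inequality, $\E\max_h\Gamma_h\le\log\sum_h\E e^{\Gamma_h}\le\log|\cH|$. Since $\Pi$ is $1$-Lipschitz, we conclude that
\[
\E\|\Pi f^\circ-\Pi f\|^2\le2\,\E|f^\circ-f|_m^2+\frac{Cd\Lambda^2\log N}m .
\]
Now $\|\w f-f\|\le1/N+\|\Pi f^\circ-\Pi f\|+\|\Pi f-f\|$ and $|f^\circ-f|_m\le1/N+|\tilde f-f|_m$. The theorem follows from \eqref{eq:approx}, \eqref{eq:emp} and $d\Lambda^2\le CK^*A^2\log N$.
\end{proof}

\subsection{Proof of Section~\ref{sec:rates}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
We have $\E|\w\mfp_i-\mfp_i^*|\le N^{-1/2}$. By Chebyshev's inequality, the event $\Omega=\{N_i\ge N\mfp_i^*/2\text{ for all }i\}$ has probability at least $1-C/N$. Outside $\Omega$ we bound the excess risk by $1$. On $\Omega$, each sample size $m$ is of order $N$, and for large $N$ all the tunings satisfy $1\le A\le\log N$ and $1\le K^*\le N$. Because of the truncations, Theorem~\ref{thm:comp} applies there with $\Theta=\log^{5/2}N$. Thus
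\begin{equation}\label{eq:final}
\mathcal E_N\le C\sum_i\E\big[\|\w b_i-b_i^*\|_{n,i}\one_\Omega\big]+C\log^5(N)\Big(\E\|\w\sigma^2-\sigma^{*2}\|_n+N^{-1/2}\Big).
\end{equation}
The event $\Omega$ depends only on the labels. By Theorem~\ref{thm:est} and~\eqref{eq:tail}, the expected error of each estimator in~\eqref{eq:final} is therefore at most a constant times the largest value of
\begin{equation}\label{eq:three}
\Big(\frac A{K^*}\Big)^\beta+A\log(N)\sqrt{\frac{K^*}N}+e^{-cA^2/2}
\end{equation}
over $N\min_i\mfp_i^*/2\le m\le N$. The term $\sqrt\Delta$ has been absorbed by the middle term.

\smallskip
(i) Take $\beta=1$. The first term of~\eqref{eq:three} is of order $\log^{4/5}(N)N^{-1/5}$ and dominates the other two. Multiplying by $\log^5N$ gives the claim.

\smallskip
(ii) Here $\w\sigma^2=\sigma^{*2}$. The first two terms of~\eqref{eq:three} are of order $\log^{3\beta}(N)N^{-\beta/(2\beta+1)}$ and $\log^{1/4}(N)N^{-\beta/(2\beta+1)}$. The third equals $m^{-\beta/(2\beta+1)}$, with $c=1/3$ in case~(a) and $c=2/3$ in case~(b). The remaining term $\log^5(N)N^{-1/2}$ of~\eqref{eq:final} is negligible.

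\smallskip
(iii) The first two terms of~\eqref{eq:three} are at most $C\log^{\beta+1}(N)N^{-\beta/(2\beta+1)}$, and the third is $O(1/N)$. Multiply by $\log^5N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For completeness, we show that Proposition~\ref{prop:pert} also yields the comparison inequality in the mixture seminorm. If $|\w b_i|\le b_{\max}$ for all $i$ and $\w\sigma^2\ge\sigma_0^2>0$, then
\[
\cR(\w g)-\cR(g^*)\le\sum_i|\w\mfp_i-\mfp_i^*|+C\Big(\sqrt\Delta+\frac{1+b_{\max}}{\sigma_0^2}\sum_i\|\w b_i-b_i^*\|_n+\frac1{\sigma_0^2}\|\w\sigma^2-\sigma^{*2}\|_n\Big).
\]
Taking expectations gives \cite[Theorem~3.2]{DDET} for $b_{\max}$ bounded away from zero. That statement needs such a restriction, as one sees by taking $\w b_i=0$ and letting $b_{\max}\to0$.

\begin{proof}
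Apply Proposition~\ref{prop:pert} with $q_i=q_i^*$ and $D_i=\w F_i-F_i^*$. It remains to bound $\E|D_i|$, which we do as in~\cite{DDET}. For $p=1,2$, put $H^{(p)}_s=(\w b_i^{\,p}/\w\sigma^2)(X_{\xi(s)})-(b_i^{*p}/\sigma^{*2})(X_s)$. Then
\[
D_i=\int_0^1H_s^{(1)}\sigma^*(X_s)\,dW_s+\int_0^1\Big(H_s^{(1)}b_Y^*(X_s)-\frac12H_s^{(2)}\Big)ds .
\]
The function $b_i^{*p}/\sigma^{*2}$ is $C(1+x)^2$-Lipschitz on $[-x,x]$, and
\[
\frac{\w b_i^{\,p}}{\w\sigma^2}-\frac{b_i^{*p}}{\sigma^{*2}}=\frac1{\w\sigma^2}\Big(\w b_i^{\,p}-b_i^{*p}+\frac{b_i^{*p}}{\sigma^{*2}}(\sigma^{*2}-\w\sigma^2)\Big).
\]
Hence $|H_s^{(p)}|\le C(1+X^\sharp)^2\psi_s$, where
\[
\psi_s=|X_s-X_{\xi(s)}|+\sigma_0^{-2}\Big((1+b_{\max})|\w b_i-b_i^*|+|\w\sigma^2-\sigma^{*2}|\Big)(X_{\xi(s)}).
\]
The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give
\[
\E|D_i|\le C\,\E\Big[(1+X^\sharp)^3\Big(\int_0^1\psi_s^2\,ds\Big)^{1/2}\Big]\le C\Big(\E\int_0^1\psi_s^2\,ds\Big)^{1/2},
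\]
and the claim follows from~\eqref{eq:incr}.
\end{proof}

\end{document}
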